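\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}
\def\cN{{\mathcal N}}
\def\bbA{{\mathbb A}} \def\bbF{{\mathbb F}} \def\bbG{{\mathbb G}}
\def\bbP{{\mathbb P}} \def\bbQ{{\mathbb Q}} \def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}} \def\fr{{\mathfrak r}}

\begin{document}

\title[Indecomposable modules of smaller length]{Indecomposable modules of smaller length over real closed and other non-closed fields}
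\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $A$ be a finite-dimensional algebra over a field $k$ and $M$ be an indecomposable $A$-module of length $n\geqslant 2$. Ringel asked whether $M$ generates or cogenerates an indecomposable module of length $n-1$. We prove that it does, for every algebra $A$, when $k$ is real closed, and more generally when $k$ has characteristic zero and a pro-$\ell$ absolute Galois group. In particular, Bongartz's no-gap theorem holds for all real algebras, with no condition on the endomorphism rings of the simple modules. The proof integrates over flags of submodules, using an Euler characteristic that depends only on rational points, and then passes from a function field to $k$ by means of lattices. We also answer the question positively for representation-finite algebras over every field.
\end{abstract}

\setcounter{tocdepth}{1}\tableofcontents

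\section{Introduction}

\subsection{Background}\

Let $A$ be a finite-dimensional algebra over a field $k$. For algebraically closed $k$, Bongartz \cite{B3} proved that the lengths of the indecomposable $A$-modules have no gaps: if $n\geqslant 2$ occurs, then so does $n-1$. The proof uses covering theory. The theorem remains valid when $k$ is a splitting field for $A$, see \cite{B4}.

One would like to relate the smaller module to the larger one. A module is called \emph{accessible} if it is simple, or if it is indecomposable of some length $n$ and has an accessible submodule or factor module of length $n-1$. Over an algebraically closed field, all indecomposables are accessible for representation-finite and for tame concealed algebras, by Bongartz \cite{B1,B2}. Ringel \cite{Ri} showed that, over such a field, the length of any indecomposable is also the length of an accessible module. Accessibility is known as well for special biserial algebras \cite{Ri2} and for thin modules \cite{IK}.

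In \cite[Remark (3)]{Ri}, Ringel gave an indecomposable module over $\bbF_2$ which is not accessible, and proposed the following question for an arbitrary field.

\begin{question}
Let $M$ be an indecomposable $A$-module of length $n\geqslant 2$. Does $M$ generate or cogenerate an indecomposable module of length $n-1$?
\end{question}

Here $M$ generates the factor modules of the modules $M^r$, and cogenerates their submodules. A positive answer implies the no-gap theorem.

\subsection{Main result}\

Let $\ell$ be a prime. We call a field \emph{$\ell$-special} if it has characteristic zero and the degree of each of its finite extensions is a power of $\ell$. Real closed fields are $2$-special. We write $[X]$ for the class of a module $X$ in the Grothendieck group.

\subsubsection{} Our main theorem answers the question over these fields for all algebras.

\begin{theorem}\label{T1}
Let $k$ be $\ell$-special, for example $k=\bbR$. Let $A$ be a finite-dimensional $k$-algebra and $M$ be a non-simple indecomposable $A$-module. Then there exist a simple module $S$ and an indecomposable module $N$ such that $[N]=[M]-[S]$ and $N$ is generated or cogenerated by $M$.
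\end{theorem}

\begin{corollary}\label{C1}
For a finite-dimensional algebra over an $\ell$-special field, there are no gaps in the lengths of the indecomposable modules.
\end{corollary}

As far as we know, even the corollary is new for real algebras. It is not a formal consequence of the complex case, because complexification changes both lengths and indecomposability. For other fields of characteristic zero we obtain the following consequence.

\begin{corollary}\label{C2}
Let $k$ be a field of characteristic zero which is a splitting field for $A$, and let $M$ be absolutely indecomposable of length $n\geqslant 2$. For each prime $\ell$, there is a finite extension $k'/k$ of degree prime to $\ell$ such that $M\otimes k'$ generates or cogenerates an indecomposable $A\otimes k'$-module of length $n-1$.
\end{corollary}

The proof of Theorem \ref{T1} has three steps.

In Section \ref{S2}, we define an Euler characteristic $\chi$ which takes the value $1$ on $\bbA^1$ and vanishes on varieties without rational points. Over $\bbR$, the virtual Poincar\'e polynomial of McCrory and Parusi\'nski \cite{MP} evaluated at $1$ has these properties. In general we use cycles modulo numerical equivalence with $\bbF_\ell$-coefficients, which also underlie Vishik's work \cite{V}.

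In Section \ref{S3}, we show that $M$ acquires an indecomposable submodule or factor module of length $n-1$ over the function field of a variety with dense rational points. Otherwise, torus actions force two integrals to be equal, whereas a direct computation shows that they differ. The use of automorphisms of decomposable objects to cancel their contributions comes from the theory of Hall Lie algebras, see Riedtmann \cite{Rie}, Peng--Xiao \cite{PX} and Joyce \cite{J}.

In Section \ref{S4}, we return to $k$ along a ramified arc. The modification of lattices used there goes back to Thompson \cite{T}, Langton \cite{L} and Ribet \cite{Rib}. We carry it out inside the class of modules generated by $M$.

\subsubsection{} Ringel's example over $\bbF_2$ is representation-finite. For such algebras we answer the question over every field.

\begin{theorem}\label{T2}
Let $A$ be a representation-finite algebra over an arbitrary field $k$. Then the conclusion of Theorem \ref{T1} holds for every non-simple indecomposable $A$-module. If $k$ is infinite, then every indecomposable $A$-module is accessible.
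\end{theorem}

The proof, in Section \ref{S5}, is independent of Theorem \ref{T1}. It follows the strategy of \cite{B1}, with a theorem of Igusa and Todorov \cite{IT} in place of covering theory.

We do not settle Ringel's question for all fields. For instance, representation-infinite algebras over $\bbQ$ or $\bbF_2$ are not covered. Nor do we claim that the module $N$ in Theorem \ref{T1} is a subquotient of $M$.

\subsection{Assumption}\

Modules are finite-dimensional left modules, except for the lattices in Section \ref{S4}. We write $|X|$ for the length of $X$, and $\rad^jX$, $\soc^jX$ for its radical and socle series. The class of modules generated by $M$ is denoted by $\Fac M$. A variety is a reduced separated $k$-scheme of finite type. In Sections \ref{S2}--\ref{S4}, the field $k$ is $\ell$-special unless stated otherwise.

We use the standard fact that a non-split exact sequence $0\to Y\to E\to X\to 0$ satisfies
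\begin{equation}\label{End}
\dim\End(E)<\dim\End(X\oplus Y).
\end{equation}

\section{Euler characteristic of rational points}\label{S2}

\subsection{The Grothendieck group of varieties}\

\begin{proposition}\label{chi}
There is a group homomorphism $\chi:K_0(\mathrm{Var}/k)\to\bbZ$ such that

{\rm (a)} $\chi(\Spec k)=1$ and $\chi(X\times\bbA^1)=\chi(X)$ for every variety $X$;

{\rm (b)} $\chi(X)=0$ whenever $X(k)=\varnothing$.
\end{proposition}

\begin{proof}
For smooth projective $X$, let $n_i(X)$ be the rank of the intersection pairing
$$\CH_i(X)/\ell\times\CH^i(X)/\ell\to\bbF_\ell .$$
It is finite, since the pairing factors through the \'etale cohomology of $X_{\bar k}$. Put $\chi(X)=\sum_in_i(X)$.

The pairing is the composition of morphisms from and to the $i$-th Tate motive, in Chow motives with $\bbF_\ell$-coefficients. Hence $\sum_in_i$ is defined on motives, is additive on direct sums and is invariant under Tate twists. Let $Z\subset X$ be smooth and closed of codimension $c$, and let $E$ be the exceptional divisor of the blow-up. The motivic projective bundle and blow-up decompositions \cite{M} give
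$$\chi(E)=c\chi(Z),\qquad \chi(\mathrm{Bl}_ZX)=\chi(X)+(c-1)\chi(Z).$$
By Bittner \cite{Bi}, the group $K_0(\mathrm{Var}/k)$ is generated by the smooth projective varieties, subject to $[\varnothing]=0$ and $[\mathrm{Bl}_ZX]-[E]=[X]-[Z]$. So $\chi$ extends to this group, and (a) follows from $\chi(X\times\bbP^1)=2\chi(X)$.

We prove (b) by induction on the dimension. After stratifying, we may assume that $X$ is a dense open subset of a smooth projective integral variety $\bar X$. Every closed point of $X$ has degree divisible by $\ell$. By the moving lemma for zero-cycles, the same is true for $\bar X$. Thus all the pairings for $\bar X$ vanish, and $\bar X\setminus X$ has no rational point. Hence $\chi(X)=\chi(\bar X)-\chi(\bar X\setminus X)=0$.
\end{proof}

\subsection{Integration}\

By a \emph{constructible set} we mean the set $Z$ of $k$-points of a constructible subset of a variety. By Proposition \ref{chi}(b), the value of $\chi$ on that subset depends only on $Z$, and we denote it by $\chi(Z)$. A function $\varphi:Z\to\bbQ$ is constructible if it has finitely many values and constructible level sets. We put
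$$\int_Z\varphi=\sum_{c\in\bbQ}c\,\chi(\varphi^{-1}(c)).$$
A map of constructible sets is \emph{piecewise regular} if its source is a finite disjoint union of sets $X_i(k)$, with $X_i$ locally closed, on each of which it is given by a morphism.

\begin{lemma}\label{torus}
{\rm (a)} If a bijection $Z\to Z'$ and its inverse are piecewise regular, then $\chi(Z)=\chi(Z')$.

{\rm (b)} Let $\bbG_m$ act on a variety $X$, and let $\varphi$ be a $k^*$-invariant constructible function on $X(k)$. Then $\int_{X(k)}\varphi$ equals the integral of $\varphi$ over the set of fixed points.
\end{lemma}

\begin{proof}
(a) Both numbers equal $\chi$ of the graph.

(b) We remove the fixed locus, and have to show that $\chi(Z)=0$ for every $k^*$-stable constructible set $Z$. Since $k^*$ is dense in $\bbG_m$, the closure $\bar Z$ and the closure of $\bar Z(k)\setminus Z$ are $\bbG_m$-stable. The latter is nowhere dense in $\bar Z$. By induction on the dimension, we may therefore assume that $Z=X(k)$ with $X$ integral, and we may replace $X$ by any stable dense open subset.

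The action has a finite kernel $\mu_m$, and $\bbG_m/\mu_m\cong\bbG_m$ acts generically freely. By Rosenlicht's theorem on generic quotients \cite{Ro} and Hilbert's Theorem 90, some stable dense open subset is isomorphic to $Y\times\bbG_m$ for a variety $Y$. Proposition \ref{chi}(a) gives $\chi(Y\times\bbG_m)=0$.
\end{proof}

\subsection{Families of modules}\

A \emph{family of modules} over a variety is a vector bundle with a linear $A$-action. A family over a constructible set is given by such bundles on finitely many pieces. Submodules are parametrized by closed subsets of Grassmannians. Socles, radicals and Hom-spaces are computed by linear algebra, so they again form families, and lengths are constructible functions.

For a module $X$, put
$$\mu(X)=\begin{cases}(-1)^{|X|},&X\text{ is semisimple},\\ 0,&\text{otherwise}.\end{cases}$$
Note that $\mu(X\oplus Y)=\mu(X)\mu(Y)$.

\begin{lemma}\label{cells}
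Let $(Y_z)_{z\in Z}$ be a family of modules and $\varphi$ be a constructible function on $Z$.

{\rm (a)} If all $Y_z$ are semisimple, then the integral of $\varphi(z)$ over the pairs $(z,L)$, where $L\subset Y_z$ is a submodule of length $i$, is $\int_Z\binom{|Y_z|}{i}\varphi(z)$.

{\rm (b)} In general, the integrals of $\varphi(z)\mu(L)$ and of $\varphi(z)\mu(Y_z/L)$ over all pairs $(z,L)$ with $L\subset Y_z$ both equal the integral of $\varphi$ over $\{z\mid Y_z=0\}$.
\end{lemma}

\begin{proof}
(a) For each simple module $S$, Gaussian elimination gives a basis of $\Hom(S,Y_z)$ over the division algebra $\End(S)$ which is piecewise regular in $z$. So we may assume that $Y_z$ is a fixed semisimple module, of length $\sigma$ say. Its submodules correspond to tuples of reduced echelon matrices over these division algebras, and this correspondence is piecewise regular in both directions. For submodules of length $i$ there are $\binom{\sigma}{i}$ patterns of pivots, and the matrices with a given pattern form an affine space over $k$. Now apply Lemma \ref{torus}(a) and Proposition \ref{chi}(a).

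(b) Apply (a) to $\soc Y_z$ and to $Y_z/\rad Y_z$, and use $\sum_i(-1)^i\binom{\sigma}{i}=0$ for $\sigma>0$.
\end{proof}

\begin{remark}
We do not use a general Fubini theorem for $\chi$. Every integral below is taken over a total space, and every integration along fibers is an application of Lemma \ref{cells}.
\end{remark}

\section{Indecomposable cuts over function fields}\label{S3}

Fix a non-simple indecomposable module $M$. It has no simple direct summand, so
\begin{equation}\label{socrad}
\soc M\subset\rad M .
\end{equation}
A \emph{cut} of $M$ is a maximal submodule, or a factor module by a simple submodule. Let $\Sigma$ be an integral locally closed subvariety of a Grassmannian of $M$. Suppose that $\Sigma(k)$ is dense in $\Sigma$, and that it consists entirely of maximal submodules or entirely of simple submodules. The tautological subbundle, respectively quotient bundle, is then called a \emph{family of cuts} over $\Sigma$.

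\begin{proposition}\label{generic}
There is a family of cuts of $M$, over some $\Sigma$, whose generic fiber is an indecomposable $A\otimes k(\Sigma)$-module.
\end{proposition}

If $\soc M$ is simple, then every maximal submodule is indecomposable and we take a point for $\Sigma$. For the rest of this section we assume $|\soc M|\geqslant 2$.

\subsection{Two integrals}\

For a module $X$, let $\omega(X)$ be the length of the sum of the images of all homomorphisms $M\to X$. This function is constructible in families, and $\omega(X\oplus Y)=\omega(X)+\omega(Y)$. Let $J=\rad\End(M)$. Since $J$ is nilpotent, $JM$ is a proper submodule of $M$.

\begin{lemma}\label{two}
We have
$$\int_{L\subset M}\mu(L)\,\omega(M/L)=0,\qquad \int_{V\subset M}\mu(M/V)\,\omega(V)=|M/JM|>0 .$$
\end{lemma}

\begin{proof}
Let $\sigma=|\soc M|\geqslant2$. Since $\omega(M/L)=|M|-|L|$, the first integral is $\sum_i(-1)^i\binom{\sigma}{i}(|M|-i)=0$.

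If $V\neq M$, then every homomorphism $M\to V$ belongs to $J$, and so $\omega(V)=\omega(V\cap JM)$. For $V=M$ we have $\omega(M)=\omega(JM)+|M/JM|$. It remains to prove
$$\int_{V\subset M}\mu(M/V)\,\omega(V\cap JM)=0 .$$
Only submodules $V\supset\rad M$ contribute. The submodule $W=JM+\rad M$ is proper, so $M/\rad M=(W/\rad M)\oplus C$ with $C\neq0$. Let $\bbG_m$ act on the submodules $V/\rad M$ by scaling $C$. This action preserves $\mu(M/V)$ and $V\cap W$, hence also $V\cap JM$. By Lemma \ref{torus}(b), we may restrict to $V/\rad M=V_1\oplus V_2$ with $V_1\subset W/\rad M$ and $V_2\subset C$. The integrand depends on $V_2$ only through the factor $\mu(C/V_2)$, so the integral vanishes by Lemma \ref{cells}(b).
\end{proof}

On the set of flags of submodules $L\subset V\subset U\subset M$, define
$$\Theta(L,V,U)=\mu(L)\,\mu(U/V)\,\omega(V/L).$$
Integration over $U$ leaves only the flags with $V=M$, by Lemma \ref{cells}(b). So $\int\Theta$ is the first integral of Lemma \ref{two}. The flags with $L=0$ and $U=M$ contribute the second integral. Therefore
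\begin{equation}\label{key}
0=|M/JM|+I_1+I_2,\qquad I_1=\int_{L\neq0,\ U=M}\Theta,\qquad I_2=\int_{U\neq M}\Theta .
\end{equation}

Suppose from now on that Proposition \ref{generic} fails. A decomposition of a generic fiber extends to a dense open subset. Applying this to the components of the closure of the set of cuts, and using noetherian induction, we obtain the following statement.
\begin{itemize}
\item[$(*)$] The set of simple submodules and the set of maximal submodules of $M$ are finite disjoint unions of sets $\Sigma(k)$, such that the family of cuts over each $\Sigma$ is a direct sum of two non-zero families.
\end{itemize}
We write $N=X\oplus Y$ for the resulting decomposition of a cut. Over each $\Sigma$, the group $\bbG_m$ acts on the flags in $N$ by scaling $Y$. A flag is fixed if and only if each of its members $V$ has the form $V_X\oplus V_Y$, where $V_X=V\cap X$ and $V_Y=V\cap Y$.

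\subsection{Removing a simple submodule}\

\begin{lemma}\label{I1}
Under the assumption $(*)$, we have $I_1=0$.
\end{lemma}

\begin{proof}
For a non-zero semisimple submodule $L\subset M$, let $j=j(L)$ be maximal with $L\subset\rad^jM$, and put
$$r(L)=|L|-|L\cap\rad^{j+1}M|\geqslant1 .$$
We have $j\geqslant1$ by \eqref{socrad}. By Lemma \ref{cells}(a), $I_1$ is the integral of $\Theta(L,V,M)/r(L)$ over the triples $(S,L,V)$, where $S\subset L$ is simple and $j(S)=j(L)$.

We describe these triples in terms of $N=M/S$. Let $j=j(S)$, and let $L$ be any submodule with $S\subset L\subset\rad^jM$. Then $\bar L=L/S$ runs through the submodules of $\rad^jN$. If $\bar L$ is semisimple, then
$$\rad L\subset S\cap\rad^{j+1}M=0,$$
so $L$ is semisimple. Thus $\mu(L)=-\mu(\bar L)$ in all cases, and for semisimple $L$ we have
$$r(L)=1+\bigl|(\bar L+\rad^{j+1}N)/\rad^{j+1}N\bigr| .$$
Hence
$$I_1=-\int\frac{\mu(\bar L)\,\mu(N/\bar V)\,\omega(\bar V/\bar L)}{1+\bigl|(\bar L+\rad^{j+1}N)/\rad^{j+1}N\bigr|},$$
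where the integral is over the simple submodules $S$ and the flags $\bar L\subset\bar V\subset N$ with $\bar L\subset\rad^jN$.

The domain and the integrand are invariant under automorphisms of $N$. By Lemma \ref{torus}(b), we may restrict to the fixed flags. For them,
$$\omega(\bar V/\bar L)=\omega(\bar V_X/\bar L_X)+\omega(\bar V_Y/\bar L_Y),$$
and the integral splits into two terms accordingly. In the first term, the integrand depends on $\bar V_Y$ only through the factor $\mu(Y/\bar V_Y)$, and $\bar V_Y/\bar L_Y$ runs through all submodules of $Y/\bar L_Y$. This module is non-zero, because $\bar L_Y\subset\rad Y$. So the first term vanishes by Lemma \ref{cells}(b). Exchanging $X$ and $Y$ gives the same result for the second term.
\end{proof}

\subsection{Passing to a maximal submodule}\

\begin{lemma}\label{I2}
Under the assumption $(*)$, we have $I_2=0$.
\end{lemma}

\begin{proof}
For a proper submodule $U\subset M$, let $h=h(U)$ be minimal with $U+\soc^hM=M$. The module $M/(U+\soc^{h-1}M)$ is non-zero and semisimple. Denote its length by $r(U)$. By Lemma \ref{cells}(a), $I_2$ is the integral of $\Theta(L,V,U)/r(U)$ over the quadruples $(N,L,V,U)$, where $N$ is a maximal submodule containing $U+\soc^{h(U)-1}M$. In every such quadruple $h(N)=h(U)$.

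Now let $N$ be a maximal submodule and $h=h(N)$. Then $h\geqslant2$ by \eqref{socrad}, and
$$\soc^{h-1}N=\soc^{h-1}M,\qquad \soc^hN=N\cap\soc^hM,\qquad N+\soc^hM=M .$$
A submodule $U\subset N$ occurs together with $N$ if and only if $U+\soc^hM=M$. By the modular law, this is equivalent to $U+\soc^hN=N$. Define
$$w_N(U)=\begin{cases}\bigl(1+|N/(U+\soc^{h-1}N)|\bigr)^{-1},&U+\soc^hN=N,\\ 0,&\text{otherwise}.\end{cases}$$
In the first case $w_N(U)=1/r(U)$. So $I_2$ is the integral of $w_N(U)\Theta(L,V,U)$ over all maximal submodules $N$ and all flags $L\subset V\subset U\subset N$. The function $w_N$ is invariant under automorphisms of $N$. Since $h\geqslant2$, the value $w_N(U)$ depends only on $U+\soc N$.

As before, we restrict to the fixed flags and split $\omega(V/L)$ into two terms. By symmetry, it suffices to treat the integral of
$$w_N(U_X\oplus U_Y)\;\Theta(L_X,V_X,U_X)\;\mu(L_Y)\,\mu(U_Y/V_Y).$$
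Integration over $V_Y$ leaves only the flags with $U_Y=L_Y$, by Lemma \ref{cells}(b). If $\mu(L_Y)\neq0$, then $L_Y\subset\soc N$, and so $w_N(U_X\oplus L_Y)=w_N(U_X)$. The remaining integrand therefore depends on $L_Y\subset Y$ only through the factor $\mu(L_Y)$. Since $Y\neq0$, the integral vanishes by Lemma \ref{cells}(b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic}]
If the proposition fails, then Lemmas \ref{I1} and \ref{I2} turn \eqref{key} into $|M/JM|=0$, a contradiction.
\end{proof}

\section{From the generic fiber to the ground field}\label{S4}

An indecomposable generic fiber may decompose at all general rational points, see Subsection \ref{Kronecker}. The following proposition overcomes this difficulty.

\begin{proposition}\label{descent}
Let $\Sigma$ be an integral variety with dense $k$-points, and let $\cN$ be a family of factor modules of $M$ over $\Sigma$ with indecomposable generic fiber. Then $\Fac M$ contains an indecomposable module $N$ with $[N]=[\cN_x]$ for $x\in\Sigma(k)$.
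\end{proposition}

Fix a complete set of primitive orthogonal idempotents $e_a$ of $A$. The class $[X]$ is determined by the numbers $\dim e_aX$. In particular, $[\cN_x]$ does not depend on $x$, and we are free to replace $\Sigma$ by a dense open subset.

\subsection{Lattices}\

Let $Z$ be an $A\otimes k((\tau))$-module of finite dimension over $k((\tau))$. A \emph{lattice} in $Z$ is an $A$-stable finitely generated $k[[\tau]]$-submodule of full rank. The class $[P/\tau P]$ is the same for all lattices $P$. We call $P$ \emph{good} if $P/\tau P\in\Fac M$ and $\tau$ acts injectively on $\Ext^1_A(M,P)$. By the long exact sequence, the second condition says that every homomorphism $M\to P/\tau P$ lifts to $P$.

\begin{lemma}\label{lattice}
If $Z$ is indecomposable and has a good lattice, then it has a good lattice $P$ such that $P/\tau P$ is indecomposable.
\end{lemma}

\begin{proof}
Choose a good lattice $P$ with $\dim\End(P/\tau P)$ minimal. Suppose $P/\tau P=X\oplus Y$ with $X,Y\neq0$. Let $P_1\subset P$ be the preimage of $X$. There is an exact sequence
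\begin{equation}\label{flip}
0\to\tau P/\tau P_1\to P_1/\tau P_1\to X\to0,\qquad \tau P/\tau P_1\cong Y .
\end{equation}
Every homomorphism $M\to X$ lifts to $P$, and any lift has its image in $P_1$. Since $X,Y\in\Fac M$, it follows that $P_1/\tau P_1\in\Fac M$. Every homomorphism $M\to Y=P/P_1$ also lifts to $P$, so $\Ext^1(M,P_1)$ embeds into $\Ext^1(M,P)$. Hence $P_1$ is good. By minimality and \eqref{End}, the sequence \eqref{flip} splits.

We repeat the construction with $P_1$ and a splitting of \eqref{flip}, and so on. This gives lattices $P=P_0\supset P_1\supset P_2\supset\cdots$ with
$$\tau P_i\subset P_{i+1},\qquad P_i/P_{i+1}\cong Y,\qquad P_i=P_{i+1}+\tau P_{i-1}\quad(i\geqslant1).$$
By induction, $P_i=P_{i+1}+\tau^iP$. Since $P$ is complete, every element of $P_1$ is therefore congruent modulo $\tau P$ to an element of $P_X=\bigcap_iP_i$. Thus $P_X$ maps onto $X$. On the other hand, $P/(P_X+\tau^iP)$ maps onto $P/P_i$, which has dimension $i\dim Y$. Letting $i$ grow, we obtain $\rank P_X\leqslant\dim X$.

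In the same way, there is an $A\otimes k[[\tau]]$-submodule $P_Y$ which maps onto $Y$ and has rank at most $\dim Y$. Nakayama's lemma gives $P=P_X+P_Y$, and the bounds on the ranks show that the sum is direct. This contradicts the indecomposability of $Z$.
\end{proof}

\subsection{General fibers}\

Let $\cN$ be as in Proposition \ref{descent}, with generic fiber $\cN_\eta$ over $K=k(\Sigma)$. We take $\Sigma=\Spec R$ affine and smooth. Put $E=\End_{A\otimes R}(\cN)$ and $I=E\cap\rad(E\otimes_RK)$. The ideal $I$ is nilpotent, and $(E/I)\otimes_RK$ is a division algebra, of dimension $m^2$ over its center, say. After shrinking $\Sigma$, we may assume the following.
\begin{itemize}
\item[(i)] The $R$-modules $E$ and $\Ext^1_A(M,\cN)$ are free, and their formation commutes with base change.
\item[(ii)] The ring $E/I$ is an Azumaya algebra of degree $m$ over a domain $R'$ which is finite \'etale over $R$.
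\item[(iii)] The modules $e_aI^i\cN/e_aI^{i+1}\cN$ are projective over $R'$.
\end{itemize}
Let $\rho_a$ be the sum over $i$ of the ranks of the modules in (iii). An \emph{arc} through $x\in\Sigma(k)$ is a morphism $\gamma:\Spec k[[\varepsilon]]\to\Sigma$ sending the closed point to $x$.

\begin{lemma}\label{summand}
Let $x\in\Sigma(k)$, and let $D$ be an indecomposable direct summand of $\cN_x$ of minimal length.

{\rm (a)} We have $[\cN_x]=j[D]$ for a positive integer $j$.

{\rm (b)} For every arc $\gamma$ through $x$, there is a direct summand $P$ of $\gamma^*\cN$ such that $P/\varepsilon P\cong D$ and $P[\varepsilon^{-1}]$ is an indecomposable $A\otimes k((\varepsilon))$-module.
\end{lemma}

\begin{proof}
(a) By (i) and (ii),
$$\End(\cN_x)/\rad\End(\cN_x)=\prod_y\mathrm{Mat}_{m_y}(\Delta_y).$$
Here $y$ runs through the points of $\Spec R'$ above $x$, and $\Delta_y$ is a central division algebra over $k(y)$ of degree $d_y=m/m_y$. A primitive idempotent of the factor at $y$ cuts out the fraction $1/m_y$ of the dimension of any module over that factor. By (iii), the corresponding indecomposable summand $D_y$ of $\cN_x$ satisfies
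$$\dim e_aD_y=\frac{[k(y):k]\,\rho_a}{m_y}=[k(y):k]\,d_y\cdot\frac{\rho_a}{m}.$$
The number $[k(y):k]\,d_y$ is the degree over $k$ of a maximal subfield of $\Delta_y$, so it is a power of $\ell$. The smallest of these numbers divides all the others, and (a) follows.

(b) By (i), the primitive idempotent defining $D$ lifts to an idempotent of $\End(\gamma^*\cN)=E\otimes_Rk[[\varepsilon]]$. Let $P$ be its image. Modulo a nilpotent ideal, $\End(P)$ is free of finite rank over $k[[\varepsilon]]$, with reduction modulo $\varepsilon$ equal to one of the $\Delta_y$. Such a ring is a domain, and becomes a division algebra when $\varepsilon$ is inverted. So $P[\varepsilon^{-1}]$ has a local endomorphism ring.
\end{proof}

\begin{lemma}\label{moving}
Suppose that $\cN_x$ is decomposable for every $x\in\Sigma(k)$. Then there is a non-zero regular function $g$ on $\Sigma\times\Sigma$ with the following property. If $\Omega\supset k$ is algebraically closed and $x,x'\in\Sigma(\Omega)$ satisfy $g(x,x')\neq0$, then $\cN_x$ and $\cN_{x'}$ have no common non-zero direct summand.
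\end{lemma}

\begin{proof}
Two modules have a common non-zero summand if and only if there are homomorphisms between them, in both directions, whose composition is not nilpotent. By Chevalley's theorem, this condition defines a constructible subset $T\subset\Sigma\times\Sigma$. The variety $\Sigma$ is geometrically integral, since it has a smooth rational point. So it suffices to show that $T$ contains no non-empty open subset.

If it does, then it contains a point $(x,\eta)$ with $x\in\Sigma(k)$. In characteristic zero, the radical of a finite-dimensional algebra commutes with field extensions. Hence $\cN_x\otimes K$ and $\cN_\eta$ have a common non-zero summand already over $K$. They have the same dimension and $\cN_\eta$ is indecomposable, so they are isomorphic. Then $\cN_x$ is indecomposable, a contradiction.
\end{proof}

\subsection{Proof of the main theorem}\

\begin{proof}[Proof of Proposition \ref{descent}]
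If some $\cN_x$ with $x\in\Sigma(k)$ is indecomposable, we take it for $N$. Otherwise $d=\dim\Sigma\geqslant1$, and Lemma \ref{moving} provides a function $g$. Fix $x\in\Sigma(k)$, and take $D$ and $j$ as in Lemma \ref{summand}.

\textbf{Step 1.} We construct an arc $\gamma$ through $x$ such that
\begin{equation}\label{arc}
g(\gamma(\varepsilon),\gamma(\zeta\varepsilon))\neq0\qquad\text{for all }\zeta\in\bar k\text{ with }\zeta^j=1,\ \zeta\neq1 .
\end{equation}
In formal coordinates at $x$, the function $g$ is a non-zero power series in two groups of $d$ variables. Hence
$$H(u,v)=\prod_{\zeta^j=1,\ \zeta\neq1}g(u+v,u+\zeta v)$$
is a non-zero power series. Among its monomials, only finitely many are minimal for divisibility. Substitute $u_i=\varepsilon^{jp_i}$ and $v_i=\varepsilon^{jq_i+1}$, with positive integers $p_i,q_i$ chosen so that these monomials have distinct degrees in $\varepsilon$. Then $H$ remains non-zero. The arc $\gamma(\varepsilon)=u+v$ satisfies $\gamma(\zeta\varepsilon)=u+\zeta v$, so \eqref{arc} holds.

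\textbf{Step 2.} Take $P$ as in Lemma \ref{summand}(b), and put
$$Z=P[\varepsilon^{-1}],\qquad\tau=\varepsilon^j,\qquad F=k((\tau))\subset F'=k((\varepsilon)).$$
We show that $Z$ is indecomposable over $A\otimes F$. Write $Z\otimes_F\bar F=\bigoplus_\sigma Z^\sigma$, where $\sigma$ runs through the $F$-embeddings $\varepsilon\mapsto\zeta\varepsilon$ of $F'$ into $\bar F$. The module $Z^\sigma$ is a summand of the fiber of $\cN$ at $\gamma(\zeta\varepsilon)$. By \eqref{arc}, two of these modules with distinct indices have no common non-zero summand. Therefore, in
$$\End_{A\otimes F}(Z)\otimes_F\bar F=\bigoplus_{\sigma,\sigma'}\Hom(Z^\sigma,Z^{\sigma'}),$$
the terms with $\sigma\neq\sigma'$ lie in the radical. The remaining terms form $\End_{A\otimes F'}(Z)\otimes_F\bar F$. So the local ring $\End_{A\otimes F'}(Z)$ maps onto $\End_{A\otimes F}(Z)$ modulo its radical, and $\End_{A\otimes F}(Z)$ is local.

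\textbf{Step 3.} We regard $P$ as a $k[[\tau]]$-lattice in $Z$. It is a quotient of $M\otimes k[[\varepsilon]]$, so $P/\tau P$ is a quotient of $M^j$. By (i), $\Ext^1_A(M,P)$ is a summand of a free $k[[\varepsilon]]$-module. Thus $P$ is good. Lemma \ref{lattice} gives an indecomposable module in $\Fac M$ of class
$$[P/\tau P]=j[D]=[\cN_x].\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take a family of cuts as in Proposition \ref{generic}. If it consists of factor modules, then Proposition \ref{descent} gives an indecomposable module of class $[M]-[S]$ generated by $M$. If it consists of submodules, we apply the duality $\Hom_k(-,k)$ and use Proposition \ref{descent} for the opposite algebra. This gives such a module cogenerated by $M$.
\end{proof}

Corollary \ref{C1} follows by descending induction on the length.

\begin{proof}[Proof of Corollary \ref{C2}]
Let $k_\ell$ be the fixed field of a Sylow pro-$\ell$ subgroup of the absolute Galois group of $k$. It is $\ell$-special, and it is a union of finite extensions of $k$ of degree prime to $\ell$. Apply Theorem \ref{T1} to the indecomposable module $M\otimes k_\ell$. The resulting module, together with its epimorphism or monomorphism, is defined over one of these finite extensions. It is indecomposable there, and it has length $n-1$ because $k$ is a splitting field.
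\end{proof}

\section{Representation-finite algebras}\label{S5}

In this section, the field $k$ is arbitrary.

\subsection{The directed case}\

A \emph{cycle} is a non-empty closed chain of non-zero non-isomorphisms between indecomposable modules. A module is \emph{sincere} if every simple module is one of its composition factors.

\begin{proposition}\label{directed}
Let $B$ be a finite-dimensional $k$-algebra whose module category has no cycles, and let $M$ be a sincere non-simple indecomposable $B$-module. Then $M$ generates or cogenerates an indecomposable module $N$ with $[N]=[M]-[S]$ for a simple module $S$. If $k$ is infinite, then $N$ can be chosen to be a factor module or a submodule of $M$.
\end{proposition}

\begin{proof}
We use the following standard consequences of the absence of cycles, see \cite[Chapter IX]{ARS}. Every indecomposable module $X$ has $\Ext^1(X,X)=0$, and $\End(X)$ is a division algebra. A simple module has no self-extensions of positive degree. Since $M$ is sincere, its projective and injective dimensions are at most $1$, and $B$ has global dimension at most $2$.

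Let $\langle X,Y\rangle=\sum_i(-1)^i\dim_k\Ext^i(X,Y)$ and $(X,Y)=\langle X,Y\rangle+\langle Y,X\rangle$. Since $(M,M)>0$, there is a simple module $S$ with $(S,M)>0$. Then $\Hom(S,M)\neq0$ or $\Hom(M,S)\neq0$. By duality, we may assume $S\subset M$.

We have $\Ext^1(M,X)=0$ for all $X\in\Fac M$, so $\Fac M$ is closed under extensions. Choose $N\in\Fac M$ of class $[M]-[S]$ with $\dim\End(N)$ minimal. This is possible because $M/S$ has that class. By \eqref{End}, we have $\Ext^1(X,Y)=0$ whenever $N=X\oplus Y$. Thus $\Ext^1(N,N)=0$, and
\begin{equation}\label{positive}
\langle X,N\rangle>0\qquad\text{for every non-zero summand $X$ of $N$.}
\end{equation}

Put $m=\dim\End(M)$, $s=\dim\End(S)$ and $c=\min(m,s)$. Every value of the Euler form with one argument $M$ is divisible by $m$, and similarly for $S$ and $s$. So $(S,M)$ is a positive common multiple of $m$ and $s$, while
$$0<\langle N,N\rangle=m+s-(S,M).$$
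It follows that $(S,M)=\max(m,s)$, that $c$ divides both $m$ and $s$, and that $\langle N,N\rangle=c$. For an indecomposable summand $X$ of $N$, the number $\langle X,N\rangle=\langle X,M\rangle-\langle X,S\rangle$ is a multiple of $c$, and it is positive by \eqref{positive}. Over a decomposition of $N$ these numbers add up to $c$. Hence $N$ is indecomposable.

If $k$ is infinite, we minimize among the factor modules of $M$ instead. We only have to check the following: given an epimorphism $(f_X,f_Y):M\to X\oplus Y$ and an exact sequence $0\to Y\to E\to X\to0$, the module $E$ is a factor module of $M$. Lift $f_X$ to $g:M\to E$, using $\Ext^1(M,Y)=0$. Since $f_Y$ maps $\ker f_X$ onto $Y$, so does $g+\lambda f_Y$ for all but finitely many $\lambda\in k$. For such $\lambda$, the map $g+\lambda f_Y:M\to E$ is surjective.
\end{proof}

\subsection{Reduction to the directed case}\

Let $A$ be representation-finite. We may assume that it is basic. Let $\fr$ be the radical of its module category, and put
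$$\gr(X,Y)=\bigoplus_{i\geqslant0}\fr^i(X,Y)/\fr^{i+1}(X,Y).$$
Define the graded algebra $A'=\gr(A,A)^{\mathrm{op}}$ and the graded $A'$-modules $X'=\gr(A,X)$. The algebras $A$ and $A'$ have the same semisimple quotient, and $[X']=[X]$.

Igusa and Todorov proved that the associated graded algebra of an Auslander algebra is again an Auslander algebra. We use their theorem in the following form.

\begin{theorem}[\cite{IT}]\label{IT}
The assignment $X\mapsto X'$ is a bijection between the isomorphism classes of indecomposable modules over $A$ and over $A'$, and $\Hom_{A'}(X',Y')=\gr(X,Y)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T2}]
By Gordon and Green \cite{GG}, an indecomposable graded module is indecomposable as an ungraded module, and its grading is unique up to isomorphism and shift. So the indecomposable graded $A'$-modules are the shifts of the modules $X'$ with $X$ indecomposable. By Theorem \ref{IT}, a non-zero non-invertible graded homomorphism between them comes from $\fr^i/\fr^{i+1}$ with $i\geqslant1$. The shift is therefore strictly monotone along any chain of such homomorphisms, and there are no cycles.

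Let $M$ be a non-simple indecomposable $A$-module. Consider the graded modules all of whose graded composition factors occur in $M'$. They form the module category of a finite-dimensional algebra $B$, and $M'$ is a sincere $B$-module. By Proposition \ref{directed}, there is an indecomposable $A$-module $N$ of class $[M]-[S]$, together with a homogeneous epimorphism $(M')^r\to N'$ or a homogeneous monomorphism $N'\to(M')^r$. If $k$ is infinite, we can take $r=1$.

Lift this map, of degree $i$ say, to $\fr^i(M^r,N)$ or $\fr^i(N,M^r)$ respectively. The lift respects the finite filtrations $\fr^\bullet(A,-)$ up to the shift $i$, and its associated graded map is the given one. Hence it is surjective, respectively injective. This proves the first assertion. The second follows from the case $r=1$ by induction on the length.
\end{proof}

\section{Examples}

\subsection{The real Kronecker algebra}\label{Kronecker}\

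Let $k=\bbR$. Let $M$ be the Kronecker module given by the two maps
$$1,\,t:\ \bbR[t]_{<r}\to\bbR[t]_{\leqslant r}.$$
A monic polynomial $f$ of degree $r$ spans a simple submodule. The corresponding cut is $\bbR[t]/(f)$, with the maps $1$ and $t$. These cuts form a family over $\bbA^r$ whose generic fiber is indecomposable, because the generic polynomial is irreducible. For $r\geqslant3$, the cut is decomposable for every separable real polynomial $f$. Thus Proposition \ref{descent} cannot be proved by specializing to a general rational point. In this example, $\bbR[t]/((t-c)^r)$ has the properties required in Theorem \ref{T1} for every $c\in\bbR$.

\subsection{Three subspaces}\

Let $M$ be the representation of the three-subspace quiver given by three distinct lines in $k^2$. All its maximal submodules are decomposable. The factor module by a line is indecomposable exactly when that line differs from the three given ones. Over $\bbF_2$ there is no such line, and this is Ringel's example \cite{Ri}. So the second assertion of Theorem \ref{T2} does not extend to all fields. The first assertion still applies: the thin sincere indecomposable module has length $4$, and it is generated by $M$ over every field.

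\end{document}
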